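# When are the orbits of Einstein's dynamics Newtonian?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Free particles in a static spacetime follow the orbits of Newton's dynamics in the curved 3-D optical geometry. We solve the converse problem, assuming no symmetry and leaving the observers, the 3-D geometry and the potential free. Apart from a degenerate central-force case, Newtonian orbits occur exactly in the spacetimes $[2\Phi(x)+\Theta(t)](-dt^2+h)$, which may depend on time. A curved vacuum obeys Newton's second law with a harmonic potential if and only if it is static. For an isolated static vacuum field, the optical geometry is the only asymptotically Euclidean space in which this happens. No curved space and no potential reproduce the orbits in any open region of the Kerr spacetime.

## 1. Introduction: Newtonian models of strong gravity

Accretion disks and their quasi periodic oscillations are often modelled with Newton's equations, even close to a black hole. Abramowicz and Kluźniak (2002) justified this for nearly circular orbits in the Schwarzschild field. In the optical geometry (Abramowicz, Carter and Lasota, 1988) such orbits obey Newton's second law, and the potential obeys Laplace's equation. Both theories then give

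$$\frac{\Omega_r^2}{\Omega_K^2}=\frac{\tilde r^2}{\mathcal R^2}\frac{d\mathcal R}{dr_*},\tag{1.1}$$

where $r_*$, $\tilde r$ and $\mathcal R$ are the geodesic, circumferential and curvature radii of the orbit.

The widest form of this correspondence known to us is due to Witzany and Lämmerzahl (2017). It covers all orbits in all static spacetimes. The models proposed for rotating black holes are approximate, or use velocity-dependent forces (Semerák and Karas, 1999; Ghosh, Sarkar and Bhadra, 2014; Witzany and Lämmerzahl, 2017). One could still hope that other observers and another curved space would do for Kerr what the optical geometry does for Schwarzschild. Here we determine how far the correspondence can go.

All fields are smooth, and $G=c=1$. A *family of observers* is a submersion $\pi$ of the spacetime onto a 3-manifold $S$, with timelike fibres. We require the unit tangent $u$ of the fibres to satisfy $\nabla_uu\ne0$, so that a dropped particle begins to fall.

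A *Newtonian model* is a Riemannian metric $k$ on $S$, with connection $\hat\nabla$, and a potential $V$ with $dV\neq0$, having the following property. For an open set of timelike initial velocities, which includes some velocities at every event, the geodesics project locally to reparametrized solutions of

$$\hat\nabla_{x'}x'=F,\qquad F=-\operatorname{grad}_kV.\tag{1.2}$$

Only the shapes of orbits must agree. The open set may consist, for example, of slightly eccentric and slightly inclined prograde orbits.

The model is *harmonic* if $\Delta_kV=0$. Its force is *central* if $\hat\nabla_XF=\lambda X$ modulo $F$, for some function $\lambda$ and all $X$. This means that the lines of force are geodesics and the equipotentials are umbilic. We prove three statements.

**(I) Classification.** *If a Newtonian model exists, one of the following holds near each point of an open dense set.*

*(A) The observers are the lines $x=\mathrm{const}$ in a metric*

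$$g=N^2\left(-dt^2+h_{ij}(x)\,dx^idx^j\right),\qquad N^2=2\Phi(x)+\Theta(t).\tag{1.3}$$

*(B) The force is central, and $g=g_2(Y)+\rho^2(Y,y)\,\bar g(y)$, where $g_2$ and $\bar g$ are a Lorentzian and a Riemannian 2-metric.*

*For a harmonic model, (B) can be replaced by:*

*(B′) The force is central, the right side of (1.1) is constant, and $g=W(Y)\,[\kappa(Y)+\bar g(y)]$, where the Lorentzian 2-metric $\kappa$ has constant curvature.*

*Conversely, every metric (1.3) with $d\Phi\ne0$ has the model $(h,\Phi)$.*

**(II) Vacuum.** *Let $g$ be a vacuum metric that is not flat on any open set. Harmonic models exist locally if and only if $g$ is locally static and the observers follow a static Killing field. No open subset of a Kerr spacetime with $aM\neq0$ has a Newtonian model, harmonic or not, for any observers.*

**(III) Uniqueness.** *For the static observers in an asymptotically flat static vacuum with $M\ne0$, the optical geometry with the potential $\Phi=(N^2-1)/2$ is the only asymptotically Euclidean harmonic model.* The fall-off conditions are given in Section 7.

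The argument has three stages. We first check the converse part of (I). We then turn the equality of orbits into two tensor equations and solve them. Finally, we add Einstein's field equations.

## 2. Optical geometry in separable spacetimes

In the metric (1.3), use the parameter $dT=d\tau/N^2$. Timelike geodesics are then the zero-energy motions of the Hamiltonian

$$\left[\tfrac12h^{ij}p_ip_j+\Phi(x)\right]-\tfrac12\left[p_t^2-\Theta(t)\right].\tag{2.1}$$

The brackets decouple, as in Liouville's classical separation of variables. So $x(T)$ obeys (1.2) with $k=h$ and $V=\Phi$. If $\mathcal E$ is its Newtonian energy, then

$$(dt/dT)^2=2\mathcal E+\Theta(t).\tag{2.2}$$

The right side is at least $N^2>0$, so every Newtonian orbit occurs. For constant $\Theta$ this is the result of Witzany and Lämmerzahl. The function $\Theta$ changes only the clock along an orbit. In particular, it changes neither the marginally stable orbit nor the ratio (1.1).

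We shall also need two Ricci components of (1.3). The conformal transformation law gives

$$\Delta_h\Phi=N^2\left(R_{tt}+3\,\partial_t^2\ln N\right),\qquad R_{ti}=\frac{3}{N^4}\frac{d\Theta}{dt}\,\partial_i\Phi.\tag{2.3}$$

Thus a vacuum metric of this form with $d\Phi\neq0$ is static, and its model $(h,\Phi)$ is harmonic.

## 3. What Newton's dynamics demands of a spacetime

Take coordinates $(t,x^i)$ with $x^i$ constant along the observers. Write $x^i=(z,y^A)$, $A=1,2$, with $y^A$ constant along the lines of force.

The $k$-acceleration $B=\hat\nabla_{\dot x}\dot x$ of a projected geodesic is a quadratic form in its four-velocity $\dot X$. If $w$ is the rate of Newtonian time, (1.2) gives

$$B=w^2F+(\dot w/w)\,\dot x .$$

So $B^1\dot y^2=B^2\dot y^1$ for an open set of velocities, and hence identically. It follows that $B^A=2\psi(\dot X)\dot y^A$ for a 1-form $\psi$. Define a quadratic form $Q$ by $B=QF+2\psi\,\dot x$. Where $\dot y\ne0$ we then have $w^2=Q$ and $\dot w/w=2\psi$. Therefore

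$$\ddot x^i+\hat\Gamma^i_{jk}\dot x^j\dot x^k=Q\,F^i+2\psi\,\dot x^i,\qquad \dot Q=4\psi\,Q.\tag{3.1}$$

These identities are polynomial in $\dot X$, so they hold for *all* geodesics. The first is equivalent to

$$\nabla_\mu\nabla_\nu f=\hat\nabla_\mu\hat\nabla_\nu f+F(f)\,Q_{\mu\nu}+\psi_\mu f_\nu+\psi_\nu f_\mu\tag{3.2}$$

for every function $f$ on $S$, where tensors on $S$ are pulled back by $\pi$.

Identify $u^\perp$ with $TS$, and write $\partial_t=Nu$. Let $\beta$ be the restriction of $Q(\partial_t,\cdot)$ to $u^\perp$. Contracting (3.2) with $u$ gives

$$N^2\nabla_uu=-Q_{tt}F,\qquad N\nabla_Xu=-\psi_tX-\beta(X)F\quad(X\perp u).\tag{3.3}$$

For the observers' inverse spatial metric $\gamma^{ij}=g(\nabla x^i,\nabla x^j)$, equation (3.2) gives

$$\partial_t\gamma^{ij}=2\psi_t\gamma^{ij}+F^i\beta^j+F^j\beta^i.\tag{3.4}$$

Here indices are moved with $\gamma$. By (3.3), the observers rotate exactly where $\beta^i$ is not parallel to $F^i$.

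There are three cases: $\beta=0$; $\beta\neq0$ and parallel to $F$; and $\beta$ not parallel to $F$. The interiors of these three sets have dense union, and we work in one of them.

We shall use one algebraic fact twice. If $s_{AB}$ is positive definite, then

$$s_{BC}\,w^A=\xi_B\delta^A_C+\xi_C\delta^A_B\quad\Longrightarrow\quad w=0,\ \ \xi=0.\tag{3.5}$$

Indeed, contracting twice with any nonzero vector shows that $w$ is parallel to that vector.

## 4. The same orbits force the same geometry

### Non-rotating observers

Here we may choose $t$ so that $g=-N^2dt^2+\gamma_{ij}dx^idx^j$. Since $\beta\parallel F$, (3.4) shows that the plane $\gamma$-orthogonal to $F$ does not depend on $t$. It also shows that $\partial_t\gamma=-2\psi_t\gamma$ on this plane.

By (3.3), the plane is the kernel of the nonzero spatial differential of $N$. It is therefore tangent to surfaces $r=\mathrm{const}$ in $S$, and $N=N(t,r)$. Taking $z=r$, we have

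$$g=e^{-2\chi}\left[-n^2dt^2+P\,dr^2+s_{AB}(r,y)\,dy^Ady^B\right],\qquad \chi_t=\psi_t,\quad n=Ne^{\chi}.\tag{4.1}$$

Subscripts on scalars, and on $s$, denote partial derivatives. Equation (3.2) with $f=y^A$ contains

$$\begin{aligned}
\Gamma^A_{BC}(s)+s_{BC}s^{AD}\chi_D&=\hat\Gamma^A_{BC}-(\psi-d\chi)_B\delta^A_C-(\psi-d\chi)_C\delta^A_B,\\
\tfrac12s^{AC}\partial_rs_{CB}&=\hat\Gamma^A_{rB}-(\psi-d\chi)_r\delta^A_B,\\
-\tfrac12s^{AB}\left(P_B-2P\chi_B\right)&=\hat\Gamma^A_{rr}.
\end{aligned}\tag{4.2}$$

Differentiate these equations in $t$. By (3.5), the first gives $\chi_{At}=0$. Absorbing a function of $x$ into $s$, we may take $\chi=\chi(t,r)$, and then $n=n(t,r)$. The first two equations show that $\psi-d\chi$ is a 1-form on $S$. The third gives $P_{At}=0$. Note also that $\beta=0$ exactly where $P_t=0$.

Now let a dot denote $e^{-2\chi}d/d\tau$, and put $\varepsilon=n\dot t$. The mass $m$ is the constant defined by $m^2e^{-2\chi}=\varepsilon^2-P\dot r^2-s(\dot y,\dot y)$. Two of the geodesic equations read

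$$\begin{aligned}
P\ddot r&=-(\ln N)_r\,\varepsilon^2-\frac{P_t}{n}\,\varepsilon\dot r-\left(\tfrac12P_r+\chi_rP\right)\dot r^2-P_A\dot r\dot y^A+\left(\tfrac12s_r-\chi_rs\right)(\dot y,\dot y),\\
n\dot\varepsilon&=-n_r\,\varepsilon\dot r-\tfrac12P_t\dot r^2-\chi_t\left[\varepsilon^2-P\dot r^2-s(\dot y,\dot y)\right].
\end{aligned}\tag{4.3}$$

In this parameter, $\psi$ in (3.1) is replaced by $\psi-d\chi$. So $\ddot y^A$ is a quadratic form in $\dot x$ with coefficients on $S$. Moreover $\mathcal Q=F^rQ$ satisfies

$$\mathcal Q=\ddot r+q^0(\dot x,\dot x),\qquad \dot{\mathcal Q}=\omega(\dot x)\,\mathcal Q,\tag{4.4}$$

where $q^0$ and $\omega$ are tensors on $S$.

*Suppose that $P_t=0$.* Eliminating $\varepsilon^2$ in favour of $m^2$ gives

$$P\mathcal Q=-\frac{(N^2)_r}{2n^2}\,m^2-(\ln n)_r\left[P\dot r^2+s(\dot y,\dot y)\right]+(\text{terms independent of }t).$$

At fixed $(x,\dot x,m^2)$, the only part of $\dot{\mathcal Q}-\omega\mathcal Q$ that is odd in $\dot t$ is $\dot t\,\partial_t\mathcal Q$. This part must vanish. Hence $(\ln n)_r$ and $(N^2)_r/n^2$ do not depend on $t$.

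Rescale $t$ so that $n=n(r)$. Then $(N^2)_{rt}=0$, and $g$ has the form (1.3) with $h=(P\,dr^2+s)/n^2$. This is alternative (A).

*Suppose that $P_t\ne0$.* The coefficients of $\varepsilon^2$, $\varepsilon\dot r$, $\dot r\dot y^A$ and $\dot y\dot y$ in $\ddot r$ are

$$p=-\frac{(\ln N)_r}{P},\qquad b=-\frac{P_t}{nP},\qquad c_A=-\frac{P_A}{P},\qquad e=\frac{\frac12s_r-\chi_rs}{P}.$$

Both $p$ and $b$ are nonzero. Since $P_{At}=0$, we have

$$\partial_Ap=c_Ap,\qquad \partial_Ab=c_Ab,\qquad \partial_tc_A=nb\,c_A,\qquad \partial_te=nb\,e-\chi_{rt}s/P .$$

Let $c^0_A$ be the coefficient of $\dot r\dot y^A$ in $q^0$. Insert (4.3) into (4.4), and compare the coefficients of $\varepsilon^2\dot y^A$, $\varepsilon\dot r\dot y^A$ and $\varepsilon\dot y\dot y$. The results are, in this order,

$$2c_A+c^0_A=\omega_A,\qquad 4c_A+c_A^0=\omega_A,\qquad 2nb\,e=\left(\chi_{rt}/P-2p\chi_t\right)s.\tag{4.5}$$

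The first two give $P_A=0$, and the third gives $s_r\propto s$. By (4.2), $\hat\Gamma^A_{rr}=0$ and $\hat\Gamma^A_{rB}\propto\delta^A_B$. The force is therefore central.

### Rotating observers

Choose $\chi$ with $\chi_t=\psi_t$, and put $\eta=\psi-d\chi$. Let $\alpha$ be a constant linear combination of the $dy^A$, and set

$$v^i=e^{-2\chi}\gamma^{ij}\alpha_j .$$

By (3.4), the positive number $\alpha(v)$ does not depend on $t$, and $\partial_tv=e^{-2\chi}\alpha(\beta)F$. For a vector $X$ on $S$ with $\alpha(X)=0$, equation (3.2) gives

$$\tfrac12X[\alpha(v)]=(\hat\nabla_X\alpha)(v)+\eta(X)\,\alpha(v).$$

Differentiate this in $t$, and use $\alpha(F)=0$:

$$e^{-2\chi}\,\alpha(\beta)\;\alpha(\hat\nabla_XF)=(\partial_t\eta)(X)\;\alpha(v).\tag{4.6}$$

Because the observers rotate, the linear form $\alpha\mapsto\alpha(\beta)$ is not zero.

First take $X=F$. A nonzero $\alpha$ with $\alpha(\beta)=0$ shows that $(\partial_t\eta)(F)=0$. The remaining $\alpha$ then show that $\hat\nabla_FF\parallel F$.

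Next take $X$ in the plane $k$-orthogonal to $F$, and $\alpha=k(\mathsf JX,\cdot)$, where $\mathsf J$ rotates this plane by a right angle. The quadratic form $k(\mathsf JX,\hat\nabla_XF)$ is trace-free, because $F$ is a gradient. Were it nonzero, it would vanish on two distinct lines. By (4.6), $\partial_t\eta$ would vanish on both lines, and so on the whole plane. A product of two nonzero polynomials would then vanish identically, which is impossible.

So the quadratic form is zero. Every $X$ is an eigenvector of $\hat\nabla F$ modulo $F$, and the force is again central.

### The metric in the central case

For a central force, $\hat\Gamma^A_{zz}=0$ and $\hat\Gamma^A_{zB}\propto\delta^A_B$. Equation (3.2) becomes

$$\nabla\nabla y^A=\tilde\psi\otimes dy^A+dy^A\otimes\tilde\psi-\hat\Gamma^A_{BC}\,dy^Bdy^C\tag{4.7}$$

for some 1-form $\tilde\psi$. It follows that $[\nabla y^1,\nabla y^2]$ lies in the span of $\nabla y^1$ and $\nabla y^2$.

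Choose two coordinates $Y^a$ that are constant on the integral surfaces of this span. In the coordinates $(Y,y)$ the metric is block diagonal. The $ab$ and $aB$ components of (4.7) give

$$\partial_Ag_{ab}=0,\qquad \partial_ag_{AB}=-2\tilde\psi_a\,g_{AB}.$$

Hence $g=g_2(Y)+\rho^2(Y,y)\bar g(y)$, which is alternative (B).

## 5. Central forces and the epicyclic frequency

We now assume that the model is harmonic, the force is central and $\beta\ne0$, and we prove (B′).

Geodesic lines of force and umbilic equipotentials give $k=dr_*^2+\tilde r^2\,\bar k(y)$ with $V=V(r_*)$. Laplace's equation says that $\tilde r^2\,dV/dr_*$ depends only on $y$. By orienting $r_*$ and rescaling $\bar k$ we make it equal to 1. Then $\tilde r=\tilde r(r_*)$.

A Newtonian orbit with angular momentum $\mathcal L\ne0$ projects to a geodesic of $\bar k$. In terms of its arc length $\varphi$, Binet's equation reads

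$$\frac{d^2V}{d\varphi^2}=\frac1{\mathcal R}-\frac1{\mathcal L^2},\qquad \frac1{\mathcal R}=\frac{d\ln\tilde r}{dr_*}.\tag{5.1}$$

One more derivative removes $\mathcal L$:

$$\frac{d^3V}{d\varphi^3}=-\mathcal A(V)\frac{dV}{d\varphi},\qquad \mathcal A=-\frac{d}{dV}\frac1{\mathcal R}.\tag{5.2}$$

The function $\mathcal A$ is exactly the right side of (1.1).

In (4.7) we now have $\hat\Gamma^A_{BC}=\Gamma^A_{BC}(\bar k)$, which depends on $y$ only. Differentiate the $BC$ component of (4.7) in $Y^a$, and apply (3.5). This gives $\partial_a\partial_A\ln\rho=0$. Hence

$$g=W(Y)\left[\kappa(Y)+\bar g(y)\right],\tag{5.3}$$

and $\bar g$ has the same unparametrized geodesics as $\bar k$.

At a fixed event, (5.2) is real analytic in the initial velocity on the connected set $\dot y\neq0$. It holds on an open subset, so it holds for light rays as well. A light ray with $\dot y\neq0$ consists of a unit geodesic $y(\ell)$ of $\bar g$ and a unit timelike geodesic $Y(\ell)$ of $\kappa$. Denote the tangent of the latter by $v$.

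Fix $y(\ell)$, and regard $V$ as a function of $(Y,\ell)$. For the rest of this section $d$ and $\nabla$ refer to $\kappa$. Put $\mathsf D=\nabla_v+\partial_\ell$. Since $\varphi$ is a function of $\ell$, (5.2) takes the form

$$\mathsf D^3V=c_1\mathsf D^2V+\left[c_2-c_3\mathcal A(V)\right]\mathsf DV,\tag{5.4}$$

where the $c_i$ depend only on $\ell$ and $c_3>0$.

Let $H=\nabla\nabla V$, and let a circle denote the trace-free part. Equation (5.4) holds for all $v$ with $\kappa(v,v)=-1$. Its even and odd parts in $v$ give

$$3\,\partial_\ell H^\circ=c_1H^\circ,\qquad \nabla_{(a}H_{bc)}=G_{(a}\kappa_{bc)},\tag{5.5}$$

where

$$G=3V_{\ell\ell}-2c_1V_\ell-c_2V+c_3\int\mathcal A\,dV .$$

Let $K$ be the Gauss curvature of $\kappa$. The Ricci identity is $\nabla_aH_{bc}-\nabla_bH_{ac}=K(\kappa_{ac}V_b-\kappa_{bc}V_a)$. Together with (5.5), it determines $\nabla H$:

$$\nabla_aH_{bc}=(\xi_a-KV_a)\kappa_{bc}+\xi_b\kappa_{ac}+\xi_c\kappa_{ab},\qquad 3\xi=dG+K\,dV.\tag{5.6}$$

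The trace over $bc$ reads $3\,d(\operatorname{tr}H)=4\,dG-2K\,dV$. So $dK\wedge dV=0$. We may write $dK=K_V\,dV$, and $\xi$ is closed.

Now apply the Ricci identity to $H$ in (5.6). With $Z=\nabla\xi+KH$, it reads

$$Z_{db}\kappa_{ac}+Z_{dc}\kappa_{ab}-Z_{ab}\kappa_{dc}-Z_{ac}\kappa_{db}=0 .$$

Contraction on $ac$ gives $Z^\circ=0$. By the first equation of (5.5), the trace-free Hessians of $V_\ell$ and $V_{\ell\ell}$ are multiples of $H^\circ$, with factors that depend only on $\ell$. Therefore

$$\left[c_4(\ell)+c_3\mathcal A+4K\right]H^\circ+\left[c_3\mathcal A'+K_V\right](dV\otimes dV)^\circ=0,\tag{5.7}$$

where $\mathcal A'=d\mathcal A/dV$. The form $dV$ is spacelike and nonzero, and it annihilates $u$.

In the coordinates $(V,y^A)$ on $S$, the components of $W\gamma^{ij}$ are

$$\bar g^{AB},\qquad \bar g^{AB}V_B,\qquad |dV|_\kappa^2+\bar g^{AB}V_AV_B .$$

Since $\beta\ne0$, (3.4) shows that they are not all constant along $u$. So at each point at least one of the following two cases occurs, and then it persists nearby.

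*Case $u(|dV|^2_\kappa)\ne0$.* Then $H(u,\nabla V)\neq0$. Evaluating (5.7) on $(u,\nabla V)$ shows that the first bracket vanishes. Hence so does the second. The derivative of the first bracket gives $c_3\mathcal A'+4K_V=0$, while the second gives $c_3\mathcal A'+K_V=0$. Thus $\mathcal A'=K_V=0$.

*Case $u(V_A)\ne0$ for some $A$.* Choose $y(\ell)$ so that $dV\wedge dV_\ell\ne0$. At fixed $Y$, the direction of $dV$ then turns with $\ell$. But $K$ does not depend on $\ell$, so $dK\wedge dV=0$ forces $dK=0$.

If $\mathcal A'\ne0$, then (5.7) makes $(dV\otimes dV)^\circ$ a multiple of $H^\circ$. By (5.5), the eigendirections of $H^\circ$ do not depend on $\ell$. This is a contradiction, because $dV$ spans one of the two eigendirections of $(dV\otimes dV)^\circ$. So again $\mathcal A'=0$.

Both $K$ and $\mathcal A$ are therefore constant, and (I) is proved. In particular, an exceptional model has no transition from stable to unstable circular orbits.

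The exception does occur. Take $g=-dt^2+dr^2+r^2\bar g$ with any $\bar g$. Let the observers keep $y$ and $V=-(1+t^2)/r^2<-1$ fixed. They are accelerated, and they shear for $t\neq0$, so (A) fails.

Along a non-radial geodesic, both $1/r$ and $t/r$ solve $f_{\ell\ell}+f=0$. Hence $V_{\ell\ell}+4V$ is a negative constant. This is (5.1) for the harmonic model $k=dr_*^2+4r_*^2\bar g$, $V=-1/(4r_*)$. The example adapts the known map between a free particle and an oscillator (Niederer, 1973).

## 6. Vacuum spacetimes and the Kerr black hole

Let $g$ be Ricci-flat. In case (A), equation (2.3) makes $g$ static, with static observers. In case (B) one has $R_{aA}=-\partial_a\partial_A\ln\rho$ (Fernández-López et al., 2001). So $g$ has the form (5.3), whether or not the model is harmonic.

In both cases $g$ is conformal to a product metric. At each point, the curvature of such a product is invariant under an orientation-reversing reflection. Hence the Pontryagin scalar ${}^*C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$ vanishes.

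In the Kerr spacetime this scalar is a nonzero numerical multiple of

$$M^2\,\operatorname{Im}\,(r-ia\cos\vartheta)^{-6}.\tag{6.1}$$

For $aM\ne0$ it vanishes on no open set. This proves the statement about Kerr.

Next let the model be harmonic, and suppose that (B′) holds. Write $W=w^{-2}$, and let $\bar K$ be the curvature of $\bar g$. The trace-free vacuum equations say that

$$\nabla_a\nabla_bw=\tfrac12(\bar K-K)\,w\,\kappa_{ab}.\tag{6.2}$$

So $\bar K$ is constant. Since $K$ is constant too, the Ricci identity for $w$ gives $(K+\bar K)\,dw=0$.

If $K+\bar K\neq0$, then $w$ is constant. The metric is then a Ricci-flat product of surfaces, so $K=\bar K=0$, a contradiction. Hence $K+\bar K=0$. The Weyl tensor of a product of surfaces is proportional to this sum, so $g$ is flat.

For a vacuum that is not flat on any open set, (A) therefore holds on a dense set. There $u$ is rigid and irrotational, and its acceleration 1-form is closed. By continuity this holds everywhere, so $u$ locally follows a static Killing field. The converse was shown in Section 2, and (II) is proved.

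## 7. The optical geometry is the only choice

Let $g=(1+2\Phi)(-dt^2+h)$ be a static vacuum over a connected $S$, with $d\Phi\ne0$. Assume that $S$ has an end on which

$$h_{ij}=\delta_{ij}+O(r^{-1}),\quad \partial h_{ij}=O(r^{-2}),\quad \Phi\to0,\quad \partial_i\Phi=Mx^i/r^3+O(r^{-3}),$$

with $M\ne0$. Let $(k,V)$ be a harmonic model for the static observers, such that

$$k_{ij}\to\delta_{ij},\qquad V\to0,\qquad \partial_iV=Mx^i/r^3+o(r^{-2}).\tag{7.1}$$

We show that $k=h$ and $V=\Phi$.

By (3.3), $-\operatorname{grad}_h\Phi=\zeta F$ for a nonzero function $\zeta$. It tends to 1, so it is positive. Parametrize the orbits by the time $T$ of Section 2. The argument that led to (3.1) now gives a quadratic form $q$ and a 1-form $\eta$ on $S$, with

$$(\hat\Gamma-\Gamma(h))(x',x')=q(x',x')F+2\eta(x')x',\qquad (\zeta+q)'=4\eta(x')\,(\zeta+q).\tag{7.2}$$

Here $\zeta+q$ is the squared rate of the Newtonian time of $(k,V)$.

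Put $\mathcal D=\det k/\det h$. The trace of the first equation and the linear part of the second read

$$\tfrac12d\ln\mathcal D=q(F,\cdot)+4\eta,\qquad d\ln\zeta+2q(F,\cdot)=4\eta .$$

Hence $4\eta=d\ln Z$, where now $Z=(\zeta\mathcal D)^{1/3}\to1$. Using also the conservation of energy in $(k,V)$, we obtain two first integrals of $(h,\Phi)$:

$$I=\frac{\zeta+q(x',x')}{Z},\qquad J=\frac{k(x',x')}{Z}+2VI.\tag{7.3}$$

Split them into constant and quadratic parts, $I=I_0+I_2$ and $J=J_0+J_2$. Conservation means that $I_2$ and $J_2$ are Killing tensors of $h$, and that

$$dI_0=2I_2(\operatorname{grad}_h\Phi,\cdot),\qquad dJ_0=2J_2(\operatorname{grad}_h\Phi,\cdot).\tag{7.4}$$

Far out, $r^2$ is uniformly convex along unit $h$-geodesics. So every outward geodesic escapes, with $r$ comparable to its length. Along such a geodesic $I_2(\dot x,\dot x)$ and $J_2(\dot x,\dot x)$ are constant, while $V\to0$ and $k/Z\to h$. Therefore $J_2=h$ far out. Then $2VI_2=h-k/Z\to0$, so $I_2=o(r)$.

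The two Laplace equations read $\operatorname{div}_kF=0$ and $\operatorname{div}_h(\zeta F)=0$. They make $\sqrt{\mathcal D}/\zeta$ constant along the lines of force. Far out these lines reach infinity, so $\mathcal D=\zeta^2$ there. Thus $Z=\zeta$ and $I_0=1$. By (7.4), $I_2$ annihilates $\operatorname{grad}_h\Phi$.

Along an outward geodesic, the derivative of $x\times\dot x$ is $O(1/r)$. The angle between $\dot x$ and the line of force is therefore $O(r^{-1}\ln r)$. So the constant $I_2(\dot x,\dot x)$ is $o(r^{-1}\ln^2r)$, and must be zero. Hence $I_2=0$ far out.

A Killing tensor that vanishes on an open set vanishes on all of the connected $S$, since its value on a geodesic tangent is conserved. So $I_2=0$ and $J_2=h$ everywhere. Equation (7.4) gives $I_0=1$ and $V=\Phi$, and (7.3) gives $k=\zeta h$. Finally, $Z^3=\zeta\mathcal D$ becomes $\zeta^3=\zeta^4$. Thus $k=h$, and (III) is proved.

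A condition at infinity is necessary. In (5.1), adding a linear function of $V$ to $\tilde r^{-2}$ only shifts $1/\mathcal R$ by a constant, which $\mathcal L$ can absorb. The case of an added constant is the projective equivalence of optical metrics studied by Casey et al. (2011).

The explanation of strong gravity by the curvature of space thus has an exact range of validity. It applies to every static vacuum, where it singles out the optical geometry, and to the time-dependent metrics (1.3). It cannot apply to a rotating black hole. There a spatial model must use velocity-dependent forces, or be approximate, or treat only a special family of orbits, such as the equatorial ones. We have not listed all the factors $W$ allowed in (B′), and for non-harmonic central forces we claim only (B).

Newtonian orbits in curved space were used for the perihelion advance by Abramowicz, Lanza, Miller and Sonego (1997) and by Abramowicz, Ellis, Horák and Wielgus (2014). Vieira, Kluźniak and Abramowicz (2017) and Delgado (2022) related epicyclic frequencies to curvature in axial symmetry. Eisenhart (1929), Gibbons (2016) and Galajinsky (2026) constructed other correspondences between geodesics and mechanical systems. These works give particular correspondences or frequency formulae, rather than a converse.

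The comparison of polynomials in the velocity, used in (3.1) and (7.2), goes back to Painlevé (1894) and Levi-Civita (1896), who compared systems of equal dimension. Modern accounts of related problems are given by Matveev (2012) and by Albouy and Zhao (2022). Projections that send geodesics to geodesics, with no force, were studied by Podestà (1991).
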